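\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\theexample}{1.\arabic{example}}
\let\p\partial

\title{Characteristic integrals and general solution of the Ferapontov-Shabat-Yamilov lattice with variable boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We cut off the Ferapontov-Shabat-Yamilov lattice by prescribing its two end values as functions of the independent variables. The resulting system is Darboux integrable if each end value depends on at most one variable, and has no nontrivial characteristic integral otherwise. In the integrable cases we give closed formulae for integrals of the lowest possible orders, prove that they generate all the others, and represent every regular solution by ratios of determinants. The solution is free of quadratures unless both end values are non-constant functions of the same variable. A two-component system serves as a running example.
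\end{abstract}

\section{Introduction}
The subject of this paper is the Ferapontov-Shabat-Yamilov (FSY) lattice
\begin{equation}
v_{n,tx}=v_{n,t}\,v_{n,x}\left(\frac1{v_n-v_{n-1}}-\frac1{v_{n+1}-v_n}\right).
\label{fsy}
\end{equation}
Shabat and Yamilov \cite{SY} found it as a discrete symmetry of a system of Davey-Stewartson type. Ferapontov \cite{F} obtained it as the rule by which Laplace transformations act on the velocities of hydrodynamic-type systems. Its finite reductions are a source of exact solutions of the Ishimori equation \cite{GH1}.

A system for $v_1,\dots,v_{N-1}$, where $N\ge2$, arises from the boundary condition
\begin{equation}
v_0=a,\qquad v_N=b.
\label{bc}
\end{equation}
Since (\ref{fsy}) is M\"obius invariant, we may take $a$ and $b$ finite. Much is known when they are constants. Demskoi \cite{D10} related the system to the equation $w_N(u)=0$, where
\[
w_n(u)=\det\big(\p_x^i\p_t^ju\big)_{i,j=0}^{n-1},\qquad w_0=1.
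\]
Habibullin and Poptsova \cite{HP} proved that its characteristic Lie rings are finite-dimensional. Habibullin and Sakieva \cite{HS}, adapting a construction of Smirnov \cite{S}, extracted a complete set of integrals of orders $1,\dots,N-1$ from a Lax pair. Higher symmetries of the three-component system were recently found in \cite{GH2}.

Our starting point is Demskoi's paper \cite{D25}. It gives a recurrence for the integrals and a quadrature-free solution, which can be written as
\begin{equation}
v_n=a+\frac{w_{n-1}(u_{tx})}{w_n(u)},\qquad
u=\begin{cases}
(b-a)^{-1}+\sum_{s=1}^{N-1}X_sT_s,& a\ne b,\\[1mm]
X_0+T_0+\sum_{s=1}^{N-2}X_sT_s,& a=b.
\end{cases}
\label{const}
\end{equation}
Here and below $X_s=X_s(x)$ and $T_s=T_s(t)$.

All these results concern constant end values. Yet for $N=2$ the choice $a=x$, $b=t$ gives
\begin{equation}
v_{tx}=v_tv_x\left(\frac1{v-x}+\frac1{v-t}\right),
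\label{goursat}
\end{equation}
one of Goursat's Darboux integrable equations \cite{G,ZS}. It is therefore natural to allow arbitrary functions $a(t,x)$ and $b(t,x)$ in (\ref{bc}). We show that, for every $N$, the outcome is decided by the condition
\begin{equation}
a_ta_x=0,\qquad b_tb_x=0.
\label{cond}
\end{equation}
If it fails, the system has no nontrivial integral in either direction (Theorem \ref{thnone}). If it holds, the system is Darboux integrable, and we find all its integrals (Theorem \ref{thint}) and all its regular solutions (Theorem \ref{thsol}). Each end that depends on $t$ raises the orders of all the basic $t$-integrals by one, so variable ends cannot be made constant by a point transformation. In particular, we obtain an extension of (\ref{goursat}) to any number of components. For constant ends we add three things to \cite{HS,D25}: a non-recurrent formula for the integrals, a proof that they generate all integrals, and a proof that (\ref{const}) misses no regular solution.

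The tools have known sources. Characteristic vector fields are used as in \cite{SY81,HP}, and factorised operators as in \cite{S,HS}. The Wronskian formulae are modelled on Darboux's treatment of terminating Laplace sequences \cite{Da}.

In the next section we construct the operators attached to the system. Section 3 uses them to obtain the integrals and the solutions, and also finds all integrals of the periodic reductions. The Conclusion states the question that remains open.

\section{Operator structure of the FSY lattice}
All functions are real or complex analytic. All statements are local and refer to a neighbourhood of a generic point. Thus (\ref{cond}) means that each end depends on at most one variable. We write $m=N-1$, denote the total $x$-derivative by $D$, and put
\[
v_n^{(j)}=D^jv_n,\quad p_n=v_{n,x},\quad q_n=v_{n,t},\quad d_n=v_n-v_{n-1},\quad
\alpha_n=\frac1{d_n}-\frac1{d_{n+1}}.
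\]
This notation includes the ends: $p_0=a_x$, $q_N=b_t$, and so on. A solution is called \emph{regular} if $d_1\cdots d_N\ne0$ and $p_nq_n\ne0$ for $1\le n\le m$. Generic data on two intersecting characteristics determine a regular solution. The class of systems (\ref{fsy}), (\ref{bc}) is preserved by the exchange $t\leftrightarrow x$ and by the reflection $n\to N-n$.

\subsubsection*{Characteristic vector fields.}
A \emph{$t$-integral} is a function $I$ of $t$, $x$ and finitely many $v_n^{(j)}$, $1\le n\le m$, whose total $t$-derivative vanishes on solutions. It is \emph{trivial} if it depends on $x$ only. If $I$ has order $k$, we call $(\p I/\p v_n^{(k)})_{n=1}^m$ its \emph{leading gradient}. A set of $m$ integrals is \emph{complete} if their leading gradients are linearly independent. The system is \emph{Darboux integrable} if it has complete sets of both $t$- and $x$-integrals.

Since $Dq_n=\alpha_np_nq_n$, the total $t$-derivative of $I$ equals $\p I/\p t+\sum_n q_nY_nI$, where
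\begin{equation}
Y_n=\sum_{j\ge0}(D+\alpha_np_n)^j(1)\,\frac{\p}{\p v_n^{(j)}}.
\label{Y}
\end{equation}
The values $q_1,\dots,q_m$ are arbitrary, so $I$ is an integral exactly when
\begin{equation}
\frac{\p I}{\p t}=0,\qquad Y_1I=\dots=Y_mI=0.
\label{char}
\end{equation}

\subsubsection*{Linear problem.}
Assume (\ref{cond}) and put
\[
\lambda_n=\frac{p_n}{d_n},\quad \mu_n=\frac{q_{n-1}}{d_n}\quad(1\le n\le N),\qquad \lambda_0=\mu_{N+1}=0.
\]
Then
\begin{equation}
\lambda_{n,t}=\lambda_n(\mu_n-\mu_{n+1}),\qquad \mu_{n,x}=\mu_n(\lambda_{n-1}-\lambda_n),\qquad 1\le n\le N.
\label{volt}
\end{equation}
The equations for $\lambda_N$ and $\mu_1$ follow from (\ref{cond}), and the others from (\ref{fsy}). System (\ref{volt}) is the open two-dimensional Volterra chain. Its usual linear problem \cite{SY,HS} is
\begin{equation}
z_{n,x}=\lambda_n(z_{n+1}-z_n),\qquad z_{n,t}=\mu_n(z_n-z_{n-1}),\qquad z_0=z_{N+1}=0.
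\label{lax}
\end{equation}
It is compatible, since both mixed derivatives equal $\lambda_n\mu_n(z_{n+1}-2z_n+z_{n-1})$. The Lax pair used for the FSY lattice in \cite{HS} has one unknown per field, whereas (\ref{lax}) has one for each of the $N$ differences $d_n$. Telescoping shows that
\begin{equation}
S=\sum_{n=1}^Nd_nz_n\quad\text{satisfies}\quad S_x=-p_0z_1,\quad S_t=q_Nz_N.
\label{S}
\end{equation}

Put $r_n=d_n/p_n$ for $1\le n\le m$, and define differential operators by
\begin{equation}
A_0=0,\quad A_1=1,\quad A_{n+1}=(1+r_nD)A_n,\qquad
M=\sum_{n=1}^Nd_nA_n,\qquad L=D\circ M+a_x.
\label{ops}
\end{equation}
For an operator $B$, let $B_t$ be obtained by differentiating its coefficients, and let $\nabla B=B_t+B\circ\mu_1$.

\begin{proposition}\label{prop}
Under condition (\ref{cond}),
\begin{equation}
\nabla A_n=\mu_n(A_n-A_{n-1}),\qquad \nabla M=q_NA_N,\qquad \nabla L=\frac{q_N}{d_N}L.
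\label{nabla}
\end{equation}
\end{proposition}
\begin{proof}
For a solution of (\ref{lax}) we have $z_n=A_nz_1$ and $S=Mz_1$. Also $z_{1,t}=\mu_1z_1$, so $(Bz_1)_t=(\nabla B)z_1$ for every $B$. The values of $z_1,Dz_1,\dots,D^mz_1$ at a point are arbitrary. Hence an operator of order at most $m$ that annihilates every $z_1$ is zero. The first two identities now follow from (\ref{lax}) and (\ref{S}).

The operators $L$ and $(d_ND+p_N)A_N$ annihilate every $z_1$ and have the same leading term, so they coincide. By (\ref{cond}), the quantities $p_{0,t}$, $p_0\mu_1$, $q_{N,x}$ and $q_Np_N$ vanish. Therefore $\nabla L=D\circ\nabla M=q_NDA_N=(q_N/d_N)L$.
\end{proof}

The coefficients of $M=\sum_{i=0}^mM_iD^{m-i}$ and $L=\sum_{i=0}^NL_iD^{N-i}$ can be written down directly. Multiplying out (\ref{ops}) gives
\[
M=b-a+\sum_{k=1}^m\ \sum_{m\ge n_1>\dots>n_k\ge1}(b-v_{n_1})\,r_{n_1}D\,r_{n_2}D\cdots r_{n_k}D.
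\]
We move each $D$ to the right by the Leibniz rule. This gives $M_m=b-a$ and, for $0\le i<m$,
\begin{equation}
M_i=\sum_{k=m-i}^m\ \sum_{n_1>\dots>n_k}\ \sum_{j_1,\dots,j_k}(b-v_{n_1})
\prod_{l=1}^k\binom{l-1-j_1-\dots-j_{l-1}}{j_l}D^{j_l}(r_{n_l}).
\label{closed}
\end{equation}
The inner sum is over $j_l\ge0$ with $j_1+\dots+j_l<l$ for all $l$ and $j_1+\dots+j_k=k-m+i$. Furthermore,
\begin{equation}
L_0=M_0=\frac{d_1\cdots d_N}{p_1\cdots p_m},\qquad L_i=M_i+D(M_{i-1})\quad(1\le i\le m),\qquad L_N=b_x.
\label{Li}
\end{equation}

\begin{example}
For $N=3$ the system is
\begin{equation}
v_{1,tx}=v_{1,t}v_{1,x}\Big(\frac1{v_1-a}-\frac1{v_2-v_1}\Big),\qquad
v_{2,tx}=v_{2,t}v_{2,x}\Big(\frac1{v_2-v_1}-\frac1{b-v_2}\Big),
\label{two}
\end{equation}
and (\ref{closed}) gives
\[
M_0=(b-v_2)r_1r_2,\qquad M_1=(b-v_1)r_1+(b-v_2)r_2(1+r_{1,x}).
\]
\end{example}

\subsubsection*{Wronskian variables.}
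Let $W$ denote the Wronskian with respect to $x$. Given $u(t,x)$, define operators $K_0=1$ and
\begin{equation}
K_nf=\frac{W(f,u,u_t,\dots,\p_t^{n-1}u)}{W(1,u,u_t,\dots,\p_t^{n-1}u)}.
\label{K}
\end{equation}
The denominator is $w_n(u_x)$, and the leading coefficient of $K_n$ is $\pm w_n(u)/w_n(u_x)$. We call $u$ \emph{nondegenerate} if $w_n(u)w_n(u_x)\ne0$ for $1\le n\le N$.

\begin{lemma}\label{lemW}
Let $u$ be nondegenerate and $a=a(x)$. Then the functions $v_n=K_na$ satisfy (\ref{fsy}) for $1\le n\le m$, provided that neighbouring $v_n$ are distinct.
\end{lemma}
\begin{proof}
The operator $\Delta_n=K_n-K_{n-1}$ has order $n$ and annihilates the $n$ independent functions $1,u,\dots,\p_t^{n-2}u$. The operators $DK_{n-1}$ and $(K_n)_t$ have order at most $n$ and annihilate the same functions. Hence
\[
DK_{n-1}=e_n\Delta_n,\qquad (K_n)_t=f_n\Delta_n
\]
for some functions $e_n$, $f_n$. We compute $(DK_n)_t$ in two ways:
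\[
(e_{n+1,t}+e_{n+1}f_{n+1})\Delta_{n+1}-e_{n+1}f_n\Delta_n
=e_{n+1}f_n\Delta_{n+1}+(f_{n,x}-e_nf_n)\Delta_n.
\]
Since $\Delta_n$ and $\Delta_{n+1}$ have different orders, both sides equal $e_{n+1}f_n(\Delta_{n+1}-\Delta_n)$. Applying these identities to $a(x)$ gives
\[
p_n=e_{n+1}d_{n+1},\qquad q_n=f_nd_n,\qquad v_{n,tx}=e_{n+1}f_n(d_{n+1}-d_n),
\]
which is (\ref{fsy}).
\end{proof}

\section{Formulae for integrals and general solutions with variable ends}
We first show that (\ref{cond}) is necessary for the existence of even one integral. We then treat the systems that satisfy it.

\subsection{Admissible boundary values}
\begin{lemma}\label{lemone}
Let $\alpha=(v-a)^{-1}+(v-b)^{-1}$, where $a$, $b$ are functions of $t$, $x$ and $a_ta_x\not\equiv0$. Let $Y$ be the field (\ref{Y}) for the single function $v$. If $I(x,v,v^{(1)},\dots,v^{(k)})$ satisfies $YI=0$ for all $t$, then $I$ depends on $x$ only.
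\end{lemma}
\begin{proof}
Suppose that $\p I/\p v^{(k)}\ne0$, and write $p=v^{(1)}$. From (\ref{Y}) we get $YD=(D+\alpha p)Y$. Hence $I$, $DI$ and $D^2I$ are annihilated by $Y$ and by $Y_t=\p Y/\p t$. For fixed $x$ they are three independent functions of the $k+3$ variables $v,\dots,v^{(k+2)}$. On the space of these variables, the $k+1$ fields
\begin{equation}
(\operatorname{ad}Y)^iY_t,\qquad 0\le i\le k,
\label{fields}
\end{equation}
are therefore linearly dependent at each point of an open set.

We pass to the coordinates $v$, $p$ and $\ell_j=D^j\ln p$, $1\le j\le k+1$. In them
\[
Yv=1,\qquad Yp=\alpha p,\qquad Y\ell_j=(D+\alpha p)^j\alpha\equiv\p_x^j\alpha\pmod p,
\]
where $\p_x$ is taken at fixed $v$. These coefficients are rational in $v$ and polynomial in $p$ and the $\ell_j$. So the fields (\ref{fields}) extend to the hyperplane $p=0$ and remain dependent there. Both $Y$ and $Y_t$ are tangent to this hyperplane, and on it
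\[
(\operatorname{ad}Y)^iY_t=\sum_{j=1}^{k+1}\big(\p_v^i\p_x^j\alpha_t\big)\frac{\p}{\p\ell_j},
\qquad \alpha_t=\frac{a_t}{(v-a)^2}+\frac{b_t}{(v-b)^2}.
\]
Thus $\det(\p_v^i\p_x^j\alpha_t)$, with $0\le i\le k$ and $1\le j\le k+1$, vanishes identically in $v$.

On the other hand, at a generic $(t,x)$ and as $v\to a$,
\[
\p_v^i\p_x^j\alpha_t\sim\varepsilon\,(-1)^i(i+j+1)!\,\frac{a_t\,(a_x)^j}{(v-a)^{i+j+2}},
\]
where $\varepsilon=2$ if $a\equiv b$ and $\varepsilon=1$ otherwise. The leading coefficient of the determinant is then a nonzero multiple of $\det\big((i+j+1)!\big)$. This is the Gram determinant of $1,y,\dots,y^k$ for the weight $y^2e^{-y}$ on $(0,\infty)$, so it is positive. We have reached a contradiction.
\end{proof}

\begin{theorem}\label{thnone}
If (\ref{cond}) does not hold identically, then all $t$- and $x$-integrals of the system (\ref{fsy}), (\ref{bc}) are trivial.
\end{theorem}
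\begin{proof}
By symmetry we may assume that $a_ta_x\not\equiv0$ and that $I$ is a $t$-integral. By (\ref{char}), $I$ does not contain $t$. The field $Y_n$ differentiates only with respect to $v_n$ and its derivatives. In the equation $Y_nI=0$ we may therefore replace the other fields by arbitrary functions of $x$. For $n=1$, Lemma \ref{lemone} then shows that $I$ does not involve $v_1$ or its derivatives.

Suppose that $I$ does not involve $v_1,\dots,v_{n-1}$ or their derivatives. Fix $t$ and put $v_{n-1}=f(x)+s$ with $f'\ne0$. The equation $Y_nI=0$ holds for all $s$. Lemma \ref{lemone}, with $s$ in the role of $t$, removes $v_n$ as well. Induction completes the proof.
\end{proof}

\subsection{Closed formula for characteristic integrals}
\subsubsection*{Boundary condition $(a,b)$.}
Assume (\ref{cond}), and let $\sigma\in\{0,1,2\}$ be the number of ends that depend on $t$. If $\sigma=1$, we use the reflection to arrange that this end is $b$. Put $c_i=L_i/L_0$ and define $J_1,\dots,J_m$ by
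\begin{equation}
\begin{aligned}
&J_i=M_{i-1}&&(\sigma=0),\\
&J_i=c_i&&(\sigma=1),\\
&D^N+\sum_{i=1}^mJ_iD^{m-i}=\sum_{i=0}^Nc_i\Big(D-\frac{c_1}N\Big)^{N-i}&&(\sigma=2).
\end{aligned}
\label{J}
\end{equation}
The ingredients are given by (\ref{closed}) and (\ref{Li}). In the last case the $J_i$ are the classical seminvariants of $L$ \cite{Wi}.

\begin{theorem}\label{thint}
Under condition (\ref{cond}) the following statements hold.
\begin{enumerate}
\item[(i)] $J_1,\dots,J_m$ form a complete set of $t$-integrals, and $J_i$ has order $\sigma+i$.
\item[(ii)] The functions $x$ and $D^jJ_i$ are independent. Every $t$-integral of order $k$ is a function of $x$ and of those $D^jJ_i$ for which $\sigma+i+j\le k$.
\item[(iii)] The orders $k_1\le\dots\le k_m$ of any complete set satisfy $k_i\ge\sigma+i$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1. The $J_i$ are integrals.} If $\sigma=0$, then $\mu_1=q_N=0$, and (\ref{nabla}) gives $M_t=0$. In general, (\ref{nabla}) shows that for the monic operator $C=L_0^{-1}L$ the operator $\nabla C$ is a multiple of $C$. Comparing leading terms gives
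\[
\nabla C=\mu_1C.
\]
If $\sigma=1$, then $\mu_1=0$ and so $C_t=0$. If $\sigma=2$, the coefficient of $D^{N-1}$ gives $c_{1,t}=-N\mu_{1,x}$.

Put $h=c_1/N$ if $\sigma=2$ and $h=0$ otherwise, so that $h_t=-\mu_{1,x}$ in all cases. Let $B\mapsto\tilde B$ be the automorphism defined by $D\mapsto D-h$. Then
\begin{equation}
(\tilde B)_t=\widetilde{\nabla B}-\mu_1\tilde B.
\label{tilde}
\end{equation}
Indeed, both sides obey the Leibniz rule, and they agree on functions and on $D$. In particular $(\tilde C)_t=0$, which settles the case $\sigma=2$.

\emph{Step 2. Leading gradients.} By (\ref{closed}), $M_i$ has order at most $i+1$. The variable $v_n^{(i+1)}$ occurs only in the term with $k=m$ in which all $i$ derivatives fall on $r_n$. With $\nu=N-n$, this and (\ref{Li}) give
\[
\frac{\p M_i}{\p v_n^{(i+1)}}=-\binom{\nu-1}{i}\frac{M_0}{p_n},\qquad
\frac{\p c_i}{\p v_n^{(i+1)}}=-\binom{\nu}{i}\frac1{p_n}\quad(i\ge1).
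\]
For $\sigma=2$, formula (\ref{J}) gives $J_i=c_{i+1}-\frac1N\binom N{i+1}D^ic_1$ up to terms of order at most $i+1$. So in every case $J_i$ has order at most $\sigma+i$. For $\sigma=0,1,2$, the quantity $-p_n\,\p J_i/\p v_n^{(\sigma+i)}$ equals, respectively,
\[
M_0\binom{\nu-1}{i-1},\qquad \binom\nu i,\qquad \binom\nu{i+1}-\frac\nu N\binom N{i+1}.
\]
These are polynomials in $\nu$ of degree exactly $i-1$, multiplied by $M_0$, by $\nu$ and by $\nu(\nu-N)$ respectively. Their values at $\nu=1,\dots,m$ form a nonsingular matrix, by Vandermonde's formula. This proves (i). Since $D$ preserves leading gradients, it also proves the independence in (ii).

\emph{Step 3. The ends as coordinates.} We now regard the $\sigma$ ends that depend on $t$ as additional independent coordinates. By (\ref{char}), an integral $I$ does not contain them. We claim that $Y_nI=0$ for all their values.

If $Y_n$ contains at most one of these ends, the claim holds because $Y_nI$ is rational in it and vanishes for infinitely many values. The only other case is $m=1$, $\sigma=2$. Then $(v_1-a)(v_1-b)Y_1$ is the prolongation of $(v_1-a)(v_1-b)\,\p/\p v_1$. For two generic values of $t$, these quadratic fields have no common zero, so they generate the algebra $\mathfrak{sl}_2$ of all quadratic fields. The claim follows in this case too.

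\emph{Step 4. There are no other integrals.} Consider the space with coordinates $x$, the $\sigma$ ends, and $v_n^{(j)}$ for $j\le k$, where $k$ is large. Its dimension is $1+\sigma+m(k+1)$. Every integral of order at most $k$ is annihilated by the fields
\[
Z_{n+1}=d_{n+1}Y_n\quad(1\le n\le m),\qquad Z_{N+1}=\frac{\p}{\p b}\quad(\sigma\ge1),\qquad
Z_1=d_1\frac{\p}{\p a}\quad(\sigma=2).
\]
Let $G$ be the $(N+1)\times N$ matrix whose rows list the coefficients of $\tilde A_1,\dots,\tilde A_N,\tilde M$. Its upper $N\times N$ block is triangular and invertible. Let $E_{nl}$ be the matrix units of size $N+1$, with $E_{n0}=0$, and put $\xi_{nl}=E_{nl}-E_{n,l-1}$.

Identities (\ref{nabla}) and (\ref{tilde}) hold whichever functions of $t$ are taken as the variable ends. We may therefore compare the coefficients of each $q_n$ in them, which gives
\[
Z_nG=\xi_{nn}G\quad(2\le n\le N),\qquad Z_{N+1}G=E_{N+1,N}G,\qquad Z_1G=(\xi_{11}-1)G.
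\]
For $l\le n\le N$ we have
\[
[\xi_{n+1,n+1},\xi_{nl}]=-\xi_{n+1,l},\qquad [E_{N+1,N},\xi_{Nl}]=\xi_{N+1,l}.
\]
Define $Z_{ll}=Z_l$ and $Z_{n+1,l}=[Z_{n+1},Z_{nl}]$ whenever the fields involved are available. Then
\[
Z_{nl}G=\pm\xi_{nl}G,\qquad n\ge2,\quad l\le\min(n,N).
\]
The matrices $\xi_{nl}$ are linearly independent and have zero last column. So these $Z_{nl}$ are independent at every point. They annihilate $b$, so for $\sigma\ge1$ we may add $Z_{N+1}$ to them. Altogether we have $m(m+1)/2+\sigma N$ independent fields.

The differentials of all integrals of order at most $k$ therefore lie in a space of dimension
\[
1+\sigma+m(k+1)-\frac{m(m+1)}2-\sigma N=1+\sum_{i=1}^m(k+1-\sigma-i).
\]
This is the number of the independent functions $x$ and $D^jJ_i$ of order at most $k$. Hence every integral is a function of $x$ and the $D^jJ_i$.

By Step 2, the order of such a function is the highest order among the arguments on which it depends. This proves (ii) for every $k$. It follows that the leading gradient of an integral of order $k$ is a combination of those of the $J_i$ with $i\le k-\sigma$, which gives (iii).
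\end{proof}

Exchanging $t$ and $x$ gives the $x$-integrals. Together with Theorem \ref{thnone}, this yields the classification.

\begin{corollary}
For the system (\ref{fsy}), (\ref{bc}) the following are equivalent: it has a nontrivial characteristic integral; it is Darboux integrable; condition (\ref{cond}) holds.
\end{corollary}

\begin{example}
For system (\ref{two}) with $a=a(x)$ and $b=b(x)$, a complete set of $t$-integrals is
\[
\frac1{M_0}=\frac{v_{1,x}v_{2,x}}{(v_1-a)(v_2-v_1)(b-v_2)},\qquad
\frac{M_1}{M_0}=\frac{2v_{1,x}-a_x}{v_1-a}+\frac{v_{2,x}}{v_2-v_1}+\frac{v_{2,x}}{b-v_2}-\frac{v_{1,xx}}{v_{1,x}}.
\]
For constant ends these reduce, up to constant factors, to the integrals in \cite{HS,D25}. If $a=a(x)$ and $b=b(t)$, the integrals have orders 2 and 3:
\begin{align*}
c_1&=\frac{3v_{1,x}-2a_x}{v_1-a}+\frac{2v_{2,x}-v_{1,x}}{v_2-v_1}-\frac{2v_{1,xx}}{v_{1,x}}-\frac{v_{2,xx}}{v_{2,x}},\\
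c_2&=\frac{1+D(r_1+r_2+r_2r_{1,x})}{r_1r_2}.
\end{align*}
If $a=a(t)$ and $b=b(t)$, they have orders 3 and 4. With the same $c_1$ and $c_2$,
\[
J_1=c_2-c_{1,x}-\tfrac13c_1^2,\qquad J_2=\tfrac2{27}c_1^3-\tfrac13c_1c_2-\tfrac13c_{1,xx}.
\]
\end{example}

\subsubsection*{Periodic boundary condition.}
For comparison, consider the system for $v_1,\dots,v_N$, $N\ge2$, defined by $v_{n+N}=g(v_n)$ with a constant M\"obius map $g$. Closures of this kind appear in \cite{F}. After a complex M\"obius change of variables, either $g(v)=v+N\kappa$ with $\kappa\ne0$, or $g(v)=e^{N\kappa}v$ with $e^\kappa\ne1$. The second form includes the purely periodic case.

\begin{proposition}
Every $t$-integral of this system is a function of $x$, of $J=\prod_{n=1}^Np_n/d_n$, and of the $x$-derivatives of $J$. In particular, the system is not Darboux integrable.
\end{proposition}
\begin{proof}
Equations (\ref{volt}) now hold with periodic $\lambda_n$ and $\mu_n$, so $J$ is an integral. In the first case put $y_n=v_n$ and $F(y)=1/y$. In the second put $y_n=\ln v_n$ and $F(y)=1/(e^y-1)$. The system becomes
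\[
y_{n,tx}=\beta_n\,y_{n,t}\,y_{n,x},\qquad \beta_n=F(y_n-y_{n-1})-F(y_{n+1}-y_n),\qquad y_{n+N}=y_n+N\kappa.
\]
Define $Y_n$ by (\ref{Y}) in these variables, and let $V=\sum_n(Y_n-\p/\p y_n)$. Since $\sum_n\p/\p y_n$ commutes with every $Y_n$, the fields $(\operatorname{ad}V)^jY_n$ annihilate all integrals.

Consider the point $y_n=n\kappa$, $y_n^{(1)}=1$, $y_n^{(j)}=0$ for $j\ge2$. All $D^j\beta_n$ vanish there, so $Y_n=\p/\p y_n$ and $V=0$. The linear part of $V$ maps derivatives of order $j-1$ to those of order $j$ by $-F'(\kappa)$ times the cyclic second difference. Here $F'(\kappa)\ne0$, and every positive power of the cyclic second difference has rank $N-1$.

So on the jets of order $k$, the fields $(\operatorname{ad}V)^jY_n$ have rank at least $N+k(N-1)$ at this point, and hence at a generic point. This leaves at most $k$ independent integrals besides $x$, and $J,DJ,\dots,D^{k-1}J$ supply them.
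\end{proof}

\subsection{General solutions}
By the two symmetries, we may assume under (\ref{cond}) that either both ends are constant, or $a=a(x)$ with $a'\ne0$. In the latter case take arbitrary $X_1,\dots,X_m$ and $T_1,\dots,T_m$, form the vectors
\[
P=(a,X_1,\dots,X_m),\qquad Q=(b,T_1,\dots,T_m),
\]
and put
\begin{align}
u&=a-b+\sum_{s=1}^mX_sT_s&&\text{if $b$ is constant},\label{u1}\\
u&=\det\big(P-Q,\,Q',\dots,Q^{(m)}\big)&&\text{if $b=b(t)$, $b'\ne0$},\label{u2}\\
u&=X_0+\sum_{s=1}^mX_sT_s&&\text{if $b=b(x)$, $b'\ne0$}.\label{u3}
\end{align}
In (\ref{u3}), $X_0$ is a solution of
\begin{equation}
W(a,X_0,X_1,\dots,X_m)=b\,W(1,X_0,X_1,\dots,X_m).
\label{X0}
\end{equation}
This is a linear equation of order $N$ for $X_0$ with the $N-1$ known solutions $X_1,\dots,X_m$, so it is solved by quadratures. Formulae (\ref{u1}) and (\ref{u2}) involve no integration.

\begin{theorem}\label{thsol}
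Let $a=a(x)$ and $a'\ne0$. If the function $u$ given by (\ref{u1})--(\ref{u3}) is nondegenerate, then
\begin{equation}
v_n=\frac{W(a,u,u_t,\dots,\p_t^{n-1}u)}{W(1,u,u_t,\dots,\p_t^{n-1}u)}
\label{sol}
\end{equation}
solves (\ref{fsy}), (\ref{bc}) wherever neighbouring $v_n$ are distinct. Conversely, every regular solution has this form. If both ends are constant, every regular solution has the form (\ref{const}).
\end{theorem}
\begin{proof}
\emph{The formula gives solutions.} By Lemma \ref{lemW}, we need only check that $K_Na=b$. In cases (\ref{u1}) and (\ref{u3}), the $N$ independent functions $u,\dots,\p_t^mu$ of $x$ span the same space as $X_0,\dots,X_m$, where $X_0=a-b$ in the first case. So $K_Na=b$ is equivalent to (\ref{X0}), which is automatic in the first case.

In case (\ref{u2}), write $u=\tau\cdot(P-Q)$ with the covector $\tau(t)=\det(\,\cdot\,,Q',\dots,Q^{(m)})$. Differentiating the relations $\tau\cdot Q^{(l)}=0$, $1\le l\le m$, gives $\tau^{(j)}\cdot Q'=0$ for $j<m$. Hence
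\begin{equation}
\p_t^ju=\tau^{(j)}\cdot(P-Q),\qquad 0\le j\le m.
\label{ut}
\end{equation}
These $N$ independent functions span the same space as the components of $P-Q$. So $K_N(a-b)=0$, and $K_Na=b$ because $b$ does not depend on $x$.

\emph{A moving basis.} Conversely, take a regular solution with $a_t=0$. Choose a vector solution of (\ref{lax}) such that $z_1,\dots,z_N$ form a basis of an $N$-dimensional space. We use three consequences of (\ref{lax}).

First, $z_1$ depends on $x$ only. For $i\le m$, the vector $D^iz_1$ is a combination of $z_1,\dots,z_{i+1}$ with nonzero last coefficient.

Second, the hyperplane spanned by $z_2,\dots,z_N$ does not depend on $x$. Let $\tau(t)$ be a covector defining it. Repeated differentiation in $t$ gives, for $0\le j\le m$,
\begin{equation}
\tau^{(j)}\cdot z_l=0\quad(l>j+1),\qquad \tau^{(j)}\cdot z_{j+1}\ne0.
\label{tri}
\end{equation}

Third, if $b_x=0$, then $\lambda_N=\mu_1=0$. In that case the covector $R$ defined by $R\cdot z_n=1$ for $1\le n\le N$ is constant, and $R\cdot S=b-a$.

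\emph{A variable left end.} Let $a'\ne0$. By (\ref{S}) we have $S_{tx}=0$, so $S=Q(t)-P(x)$ for some curves with $P'=p_0z_1$ and $Q'=q_Nz_N$. We take $Q=0$ if $b_t=0$. The points
\[
y_n=P+\sum_{l\le n}d_lz_l=Q-\sum_{l>n}d_lz_l
\]
satisfy $y_{n,x}=p_nz_{n+1}$. Therefore
\[
y_{n+1}=\Big(1+\frac{d_{n+1}}{p_n}D\Big)y_n,\qquad 0\le n\le m.
\]
The sequence $v_n$ and the constant $1$ obey the same recursion. So there are operators $\hat K_n$ of order $n$ with
\[
\hat K_n1=1,\qquad \hat K_na=v_n,\qquad \hat K_nP=y_n.
\]

Put $u=\tau\cdot(P-Q)$. By (\ref{tri}), formula (\ref{ut}) holds again, and
\[
\hat K_n\p_t^ju=\tau^{(j)}\cdot(y_n-Q)=0,\qquad j<n.
\]
The matrix $(\tau^{(j)}\cdot P^{(i+1)})_{i,j=0}^{n-1}$ is a product of two invertible triangular matrices, so $w_n(u_x)\ne0$. Thus $u,\dots,\p_t^{n-1}u$ form a basis of the kernel of $\hat K_n$. It follows that $w_n(u)\ne0$ and $\hat K_n=K_n$, which proves (\ref{sol}).

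It remains to bring $u$ to the stated form. If $b_t=0$, we normalise one component of $\tau$ to $1$ and obtain (\ref{u3}). Equation (\ref{X0}) holds because $v_N=b$. If $b$ is constant, we can take $R$ as the corresponding coordinate. Then $X_0=R\cdot P=a-b$, which is (\ref{u1}).

If $b=b(t)$ with $b'\ne0$, we add a common constant vector to $P$ and $Q$ so that $R\cdot P=a$. Then $R\cdot Q=b$, and we take $R$ as the first coordinate. The vectors $Q',\dots,Q^{(m)}$ span the same hyperplane as $z_2,\dots,z_N$. So $\tau$ can be normalised as in (\ref{u2}).

\emph{Constant ends.} Now $R$ and $S$ are both constant. Since $\tau\cdot S=d_1\,\tau\cdot z_1\ne0$, we can normalise $\tau\cdot S=1$. Put $u=\tau\cdot z_1$. The triangular factorisation used above gives $w_n(u)\ne0$. Expand
\[
\sum_{l\le n}d_lz_l=\sum_{i<n}\gamma_iD^iz_1.
\]
Applying $R$ gives $\gamma_0=v_n-a$. Applying $\tau^{(j)}$ with $j<n$ gives
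\[
\sum_{i<n}\gamma_i\,\p_x^i\p_t^ju=\tau^{(j)}\cdot S=\delta_{j0}.
\]
By Cramer's rule, $v_n-a=w_{n-1}(u_{tx})/w_n(u)$.

If $a\ne b$, write $z_1=S/(b-a)+\sum_{s=1}^mX_se_s$, where the $e_s$ form a constant basis of $\ker R$. If $a=b$, then $S\in\ker R$, and we write $z_1=e_0+X_0S+\sum_{s=1}^{m-1}X_se_s$ in a constant basis with $R\cdot e_0=1$. Setting $T_s=\tau\cdot e_s$ gives the two forms of $u$ in (\ref{const}).
\end{proof}

\begin{remark}
In case (\ref{u2}), $v_n$ is the first coordinate of the point where the $n$-th osculating space of the curve $P$ meets the $(N-n)$-th osculating space of the curve $Q$. For equation (\ref{goursat}) this is the intersection of two tangent lines,
\[
v=\frac{X-xX'-T+tT'}{T'-X'}.
\]
\end{remark}

\begin{example}
For system (\ref{two}) with $a=x$, formula (\ref{sol}) reads
\[
v_1=x-\frac u{u_x},\qquad v_2=x-\frac{uu_{txx}-u_tu_{xx}}{u_xu_{txx}-u_{tx}u_{xx}}.
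\]
For constant $b$ we take $u=x-b+X_1T_1+X_2T_2$. For $b=t$ we take
\[
u=\begin{vmatrix}x-t&1&0\\X_1-T_1&T_1'&T_1''\\X_2-T_2&T_2'&T_2''\end{vmatrix}.
\]
\end{example}

The quadratures in case (\ref{u3}) cannot always be avoided.

\begin{proposition}\label{noflat}
Let $N=2$, and let $a(x)$, $b(x)$ satisfy $a'b'(a-b)\ne0$. Then there is no function $F(t,x,f_0,\dots,f_k)$ with $F_t\ne0$ and $\p F/\p f_k\ne0$ such that $v_1=F(t,x,f,f',\dots,f^{(k)})$ is a solution for every $f(x)$.
\end{proposition}
\begin{proof}
Suppose that $F$ exists. Put $H(x,v)=(v-a)(v-b)$, evaluated at $v=F$, and write $\p_j=\p/\p f_j$, with $\p_{-1}=0$. Since $v_{1,x}/H=-1/M_0$ is a $t$-integral, $DF=\phi H$ with $\phi$ independent of $t$. The relations $[\p_j,D]=\p_{j-1}$ give
\[
\p_kF=gH,\qquad \p_{k-1}F=(\p_k\phi-Dg)H-gH_x,
\]
where $g=\p_{k+1}\phi\ne0$. The identity $\p_k\p_{k-1}F=\p_{k-1}\p_kF$ is polynomial in $F$, with coefficients independent of $t$. As $F_t\ne0$, it holds identically in $v$. Modulo $H$ it reads
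\[
(g^2H_v-\p_kg)H_x\equiv0.
\]
The factor $H_x$ is nonzero at $v=a$ and at $v=b$. Hence $g^2(a-b)=\p_kg=g^2(b-a)$, which is impossible.
\end{proof}

\section{Conclusion}
Prescribed end values give a Darboux integrable reduction of the FSY lattice exactly when each of them depends on at most one variable. The $t$-integrals are then freely generated by $N-1$ explicit functions of orders $\sigma+1,\dots,\sigma+N-1$, and every regular solution is given by (\ref{const}) or (\ref{sol}). All other prescribed end values leave no nontrivial integral, while a periodic closure leaves one basic integral in each direction.

One question is not settled here. When both ends are non-constant functions of the same variable, our solution requires the integration of (\ref{X0}). Proposition \ref{noflat} shows that no formula in an arbitrary function of $x$ and its derivatives can replace it when $N=2$ and $a\ne b$. We do not know whether the same is true for $N\ge3$.

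It would also be of interest to use variable ends in the construction of solutions of the Ishimori equation \cite{GH1}, where they would provide two further arbitrary functions.

\end{document}
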